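\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Sph{\mathbb S}
\newcommand\cB{\mathcal B}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cQ{\mathcal Q}
\newcommand\bT{\mathbf T}
\newcommand\ve{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp quantitative Khintchine--Groshev theorems]{Sharp quantitative Khintchine--Groshev theorems for non--degenerate manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM\subset\R^n$ be a compact $l$--non--degenerate manifold of dimension $d$, and let $\Psi$ be monotonic and summable. Adiceam, Beresnevich, Levesley, Velani and Zorin showed that, with $\kappa$ of order $\delta^{d(n+1)(2l-1)}$, all but a proportion $\delta$ of the points $y\in\cM$ satisfy $\|q\cdot y\|>\kappa\Psi(q)$ for every non--zero integer vector $q$. We replace the exponent by $l$, which is optimal for all admissible $d$, $n$ and $l$. We then solve the problem for each analytic manifold separately: in the worst position of $\cM$, the measure of the exceptional set is comparable to the largest measure of a part of $\cM$ lying within distance $\kappa$ of a hyperplane. For $C^\infty$ manifolds the same quantity determines the best exponent.
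\end{abstract}

\maketitle

\noindent{\small{\it Mathematics Subject Classification}: 11J83, 11J13, 11K60, 03C64.}

\noindent{\small{\it Keywords and phrases}: Khintchine--Groshev Theorem, non--degenerate manifolds, sublevel sets.}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In real interference alignment, the separation of the signals at a receiver is governed by the values of integer linear forms at a point with dependent coordinates; see \cite{ABLVZ,BV}. One needs a lower bound for these values that holds with a fixed constant and with high probability. This paper determines how the constant depends on the probability.

Let $\|t\|$ be the distance from $t\in\R$ to $\Z$. For $\Psi:\Z^n\to[0,\infty)$ and $\kappa>0$, put
\[
\Sigma_\Psi:=\sum_{q\ne0}\Psi(q),\qquad
\cB_n(\Psi,\kappa):=\{y\in\R^n:\|q\cdot y\|>\kappa\Psi(q)\ \text{for all }q\in\Z^n\setminus\{0\}\}.
\]
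We always assume that $0<\Sigma_\Psi<\infty$. We call $\Psi$ \emph{monotonic} if $\Psi(q)\le\Psi(q')$ whenever $\operatorname{sgn}q_i'=\operatorname{sgn}q_i$ and $|q_i'|\le|q_i|$ for all $i$.

For independent variables, a union bound shows that $\cB_n(\Psi,\kappa)$ misses a proportion at most $2\kappa\Sigma_\Psi$ of the unit cube. On a manifold this argument fails, because the hyperplanes $q\cdot y\in\Z$ may be tangent to it.

Write $I:=[0,1]^d$. By a \emph{compact manifold} $\cM$ of a given smoothness we mean a finite union of patches $f(I)$, where each $f$ is an embedding, of that smoothness, of a neighbourhood of $I$ into $\R^n$. This includes compact submanifolds with or without boundary. The manifold is \emph{$l$--non--degenerate} if the partial derivatives of each $f$ of orders $1,\dots,l$ span $\R^n$ at every point of $I$, and \emph{non--degenerate} if this holds for some $l$. Let $|\cdot|_\cM$ be the induced Lebesgue measure, normalised to have mass one, and put
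\[
P_\cM(\Psi,\kappa):=|\cM\setminus\cB_n(\Psi,\kappa)|_\cM .
\]
Building on \cite{KM}, Bernik, Kleinbock and Margulis \cite{BKM} proved a convergence theorem which implies that $P_\cM(\Psi,\kappa)\to0$ as $\kappa\to0$, for non--degenerate $\cM$ and monotonic $\Psi$. Beresnevich \cite{Ber} independently treated functions of the height of $q$. The question of the rate was raised in \cite{ABLVZ}.

\medskip
\noindent\textbf{Problem.} \emph{Given $\delta\in(0,1)$, how large can $\kappa$ be while $P_\cM(\Psi,\kappa)\le\delta$?}

\begin{theoremA}[{\cite[Theorems 3 and 6]{ABLVZ}}]
Let $\cM$ be a compact $l$--non--degenerate $C^{l+1}$ manifold and let $\Psi$ be monotonic. Then $P_\cM(\Psi,\kappa)\le\delta$ for
\[
\kappa=\min\big\{\kappa_0,\ C_0\Sigma_\Psi^{-1}\delta,\ C_1\delta^{d(n+1)(2l-1)}\big\},
\]
where $\kappa_0,C_0,C_1>0$ depend on $\cM$ and $\Psi$.
\end{theoremA}

Analogues were obtained by Ganguly and Ghosh \cite{GG} for affine subspaces, by Datta \cite{Datta} for simultaneous approximation, and by Gravgaard and Kristensen \cite{GK} for simultaneous approximation on the parabola. For the curve $(x,\dots,x^n)$ there are finer estimates for polynomials of bounded height in certain ranges of the parameters; see \cite{BBG,BBZ}. We know of no improvement of Theorem~A in its full generality.

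\section{Optimal results on manifolds}

The case $l=1$ is that of independent variables, so we take $l\ge2$ throughout.

\begin{theorem}\label{t1}
Let $\cM$ be a compact $l$--non--degenerate $C^{l+1}$ manifold. There is $C=C(\cM)$ such that, for every monotonic $\Psi$ and every $\kappa>0$,
\[
P_\cM(\Psi,\kappa)\le C(\kappa\Sigma_\Psi)^{1/l}.
\]
In particular, Theorem A holds with $\kappa=C^{-l}\Sigma_\Psi^{-1}\delta^{\,l}$.
\end{theorem}

The exponent is optimal whenever such manifolds exist with $d<n$, that is, whenever $d<n<\binom{d+l}{l}$. Indeed, let $f$ consist of $n$ distinct non--constant monomials of degree at most $l$, including $x_1,\dots,x_d$ and ending with $x_1^l$. Then $f(x)\notin\cB_n(\Psi,\kappa)$ as soon as $0\le x_1\le(\kappa\Psi(0,\dots,0,1))^{1/l}$.

In this example the obstruction is a single hyperplane. Its strength on a general manifold is measured by
\[
\omega_\cM(t):=\sup_H\,|\{y\in\cM:\dist(y,H)\le t\}|_\cM ,
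\]
where $H$ runs over all affine hyperplanes. Cutting slabs into thinner slabs shows that $\omega_\cM(2t)\le2\omega_\cM(t)$ and that $\omega_\cM(t)\gg t$ for $t\le1$. Any hyperplane can be moved to $q^\perp$ by an isometry $g$ of $\R^n$, so
\begin{equation}\label{lower}
\sup_gP_{g\cM}(\Psi,\kappa)\ge\omega_\cM\big(\kappa\Psi(q)/|q|\big)\qquad(q\ne0).
\end{equation}
The next theorem shows that all the inequalities together do no more damage, up to a constant, than one hyperplane can.

\begin{theorem}\label{t2}
Let $\cM$ be a compact non--degenerate analytic manifold. There is $C=C(\cM)$ such that, for every monotonic $\Psi$, every $\kappa>0$ and every isometry $g$,
\[
P_{g\cM}(\Psi,\kappa)\le C\,\omega_\cM(\kappa\Sigma_\Psi).
\]
Hence, by \eqref{lower}, for each fixed monotonic $\Psi$,
\[
\sup_gP_{g\cM}(\Psi,\kappa)\asymp\omega_\cM(\kappa)\qquad(0<\kappa\le1).
\]
\end{theorem}

\begin{theorem}\label{t3}
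Let $\cM$ be a compact non--degenerate $C^\infty$ manifold with $\omega_\cM(t)\ll t^\alpha$, and let $0<\alpha'<\alpha$. Then $P_{g\cM}(\Psi,\kappa)\ll(\kappa\Sigma_\Psi)^{\alpha'}$, uniformly in $\Psi$, $\kappa$ and $g$ as above.
\end{theorem}

For example, on the parabola Theorem~\ref{t1} replaces $\delta^9$ by $\delta^2$. For the surface $y_3=y_1^2+y_2^3$ over $[-1,1]^2$ one has $\omega_\cM(t)\asymp t^{5/6}$. Here Theorems A, \ref{t1} and \ref{t2} allow $\kappa$ of order $\delta^{24}$, $\delta^2$ and $\delta^{6/5}$ respectively.

\begin{remark}
Let $\mu$ be a probability measure on $\cM$ with density $u\in L^p$, $1<p\le\infty$. By H\"older's inequality, $\mu(\cM\setminus\cB_n(\Psi,\kappa))\le\|u\|_p\,P_\cM(\Psi,\kappa)^{1-1/p}$. So the results pass to such measures, as in \cite[\S2]{ABLVZ}. Some control of the density is necessary, since $\mu$ might be concentrated on the exceptional set.
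\end{remark}

\begin{remark}
Monotonicity cannot be dropped. On the parabola, put $\Psi(-2ab,a^2)=a^{-2}$ for coprime $0<b<a\le X$, and $\Psi=0$ elsewhere. Then $\Sigma_\Psi\asymp\log X$. The exceptional set contains the arcs $|x-b/a|\le\kappa^{1/2}a^{-2}$, whose union has measure $\gg\kappa^{1/2}\log X$ for small $\kappa$.
\end{remark}

\begin{remark}
Unlike \cite{ABLVZ}, we do not compute the constants. Those in Theorems \ref{t2} and \ref{t3} come from a compactness argument.
\end{remark}

We keep from \cite{BKM,Ber} the division into big and small gradients, and from \cite{KM} the notion of a good function. In place of quantitative non--divergence we use an induction on the rank of a lattice. It is in the spirit of Sprind\v zuk's essential and inessential domains \cite{Spr} and of \cite{Ber}. The count of lattice points by volume when they span the space plays a similar role in \cite{BY}. Theorems \ref{t2} and \ref{t3} also use coverings by convex sets of small volume, an idea related to the determinant method \cite{BP,PW} and to Oberlin's affine Hausdorff measure \cite{Ob}.

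\section{Preliminaries for Theorems \ref{t1}--\ref{t3}}

\subsection{Reduction to one patch}\label{patch}

We write $|\cdot|$ for Lebesgue measure and for the Euclidean norm, and $\|F\|_J:=\sup_J|F|$. Cubes are closed with sides parallel to the axes, and $r(J)$ is the side length of $J$. The Taylor polynomial of degree $m$ of $u\mapsto F(x+u)$ is denoted by $j^m_xF$. Polynomials carry the Euclidean norm of their coefficients.

It suffices to treat one patch $f(I)$, with Lebesgue measure on $I$. Put
\[
\omega(t):=\sup_{|a|=1,\ b\in\R}|\{x\in I:|b+a\cdot f(x)|\le t\}|\ \ll\ \omega_\cM(t).
\]
For any map $\phi:I\to\R^k$, any $v\in\R^k$ and any $A\subset\R^k$, write
\[
F_v:=v\cdot\phi,\qquad E_v(\eta):=\{x\in I:|F_v(x)|\le\eta\},\qquad E_A(\eta):=\bigcup_{v\in A}E_v(\eta).
\]
For $\phi=(1,f)$, non--degeneracy and compactness give
\begin{equation}\label{nd}
|j^l_xF_v|\asymp|v|\qquad(x\in I,\ v\in\R^{n+1}).
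\end{equation}
Since $\cB_n(\Psi,\kappa)$ is $\Z^n$--periodic, only a compact set of isometries need be considered. These preserve $\omega$ and the span of $1,f_1,\dots,f_n$. They preserve \eqref{nd} and the bounds on the derivatives of $f$ up to constants. Our constants depend on $f$ only through these data, so we do not mention $g$ again.

\subsection{Auxiliary statements}

We call a $C^1$ function $F$ \emph{$(C,\beta)$--regular} on a cube $J_0$ if, for all cubes $J\subset J_0$ and all $\ve>0$,
\[
|\{x\in J:|F(x)|\le\ve\|F\|_J\}|\le C\ve^\beta|J|\qquad\text{and}\qquad r(J)\|\nabla F\|_J\le C\|F\|_J .
\]
The first condition is the goodness of \cite{KM}. It implies that
\begin{equation}\label{dbl}
\|F\|_{J'}\gg\|F\|_J>0\qquad\text{if }J'\subset J\text{ and }r(J')=r(J)/2.
\end{equation}

For $m\ge2$, let $\cP_m$ be the set of polynomials $a\xi^m$, where $a\in\R$ and $\xi$ is a linear form. A form of degree $m$ lies in $\cP_m$ if and only if its derivatives of order $m-1$ span a space of dimension at most one. Indeed, if in suitable coordinates these are all multiples of $u_1$, then every derivative of order $m$ other than $\partial_1^m$ vanishes. It follows that $\cP_m$ is a closed cone containing no two--dimensional linear space.

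\begin{lemma}\label{sub}
Let $\|F\|_{C^{m+1}(I)}\le M$ and $\tau>0$.
\begin{itemize}
\item[(a)] If $m\ge1$ and $|j^m_xF|\ge\tau$ on $I$, then $F$ is $(C,1/m)$--regular on $I$, and $\|F\|_J\gg r(J)^m$ for all cubes $J\subset I$.
\item[(b)] If $m\ge2$ and $\dist(j^m_xF,\cP_m)\ge\tau$ on $I$, then $F$ is $(C,\beta)$--regular on $I$ for each $0<\beta<1/(m-1)$.
\end{itemize}
The constants depend only on $d,m,M,\tau$ and $\beta$.
\end{lemma}

By rescaling, the lemma applies equally to any cube of fixed size.

\begin{proof}
We first estimate $|\{x\in I:|F(x)|\le\ve\}|$ for $0<\ve\le1$. Recall the classical fact that, if $|G^{(i)}|\ge\rho$ on an interval, then $|G|\le\ve$ on a subset of length $\ll(\ve/\rho)^{1/i}$.

Suppose that $|j^k_xF|\ge\rho$, where $1\le k\le m$ and $\rho\le1$. Let $J\ni x$ be a cube in $I$ whose side is comparable to a small constant times $\rho$. Then some directional derivative of $F$ of order $i\le k$ has modulus $\gg\rho$ throughout $J$. Integrating along lines in that direction gives
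\begin{equation}\label{loc}
|\{y\in J:|F(y)|\le\ve\}|\ll(\ve\rho^{-k-1})^{1/k}|J|.
\end{equation}
(If $i=0$, the set is empty unless $\ve\gg\rho$.) In case (a), take $k=m$ and $\rho\asymp1$ to obtain the bound $\ve^{1/m}$ on $I$.

In case (b), let $S_\rho:=\{x\in I:|j_x^{m-1}F|\le\rho\}$. We claim that $|S_\rho|\ll\rho^2$. We may assume $\rho\le\tau/2$. At a point of $S_\rho$, the part of degree $m$ of the jet is bounded and at distance at least $\tau/2$ from $\cP_m$. By the description of $\cP_m$ and compactness, two derivatives $G_1,G_2$ of $F$ of order $m-1$ then have a Jacobian of modulus $\gg1$ with respect to some two coordinates. On a cube of small fixed size containing the point, $(G_1,G_2)$ is bi--Lipschitz on each corresponding two--dimensional slice. Fubini's theorem proves the claim. (For $d=1$ the argument shows that $S_\rho$ is empty.)

The cubes of a grid as in \eqref{loc} that meet $S_{2\rho}\setminus S_\rho$ lie in $S_{3\rho}$. Use \eqref{loc} with $k=m-1$ on these cubes, and with $\rho=1$ outside $S_1$. Summing over dyadic $\rho$, we obtain
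\[
|\{x\in I:|F(x)|\le\ve\}|\ll\ve^2+\sum_{\ve\le\rho\le1}\rho^2(\ve\rho^{-m})^{1/(m-1)}\ll\ve^{1/(m-1)}\log(2/\ve)\ll\ve^\beta .
\]

Now let $J=x_0+rI$ be any cube in $I$. Put $\tilde F(u):=F(x_0+ru)$, let $a:=\max_{u\in I}|j^m_u\tilde F|\ge\tau r^m$, and put $G:=\tilde F/a$. The derivatives of $G$ of order $m+1$ are $O(r)$. Hence $\|G\|_{C^{m+1}}\ll1$, and $G$ is within $O(r)$ in $C^m$ of a polynomial of degree at most $m$. By the equivalence of norms on such polynomials, for small $r$ we have
\[
\|G\|_I\asymp1\qquad\text{and}\qquad|j^m_uG|\asymp1\quad(u\in I).
\]
For $r\gg1$ the second relation is immediate, and the first follows by passing to a small subcube.

In case (b), the distance $D:=\dist(j^m_u\tilde F,\cP_m)$ satisfies $D\ge\tau r^m$ and $D\ge|j^{m-1}_u\tilde F|$. Therefore $|j^m_u\tilde F|\le D+O(r^m)\ll D$. In both cases $G$ thus satisfies the same hypothesis as $F$, with constants independent of $J$. Applying the first part of the proof to $G$ gives the sublevel estimate on $J$. The remaining assertions follow from $\|F\|_J\asymp a$ and $\|\nabla G\|_I\ll1$.
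\end{proof}

A \emph{body} will mean a compact convex set that is symmetric about the origin, possibly with empty interior. When a lattice $\Lambda$ is given, we write $N(K):=\#(K\cap\Lambda)$.

For $N$ arbitrary regular functions of size one, the union bound gives $N\eta^\beta$ for the union of their $\eta$--sublevel sets. The first proposition improves this to about $(N\eta)^\beta$ when the functions are indexed by the lattice points of a body.

\begin{proposition}\label{p1}
Let $\phi:I\to\R^k$ be $C^1$, let $\Lambda$ be a lattice and $K$ a body in $\R^k$, and let $A\subset K\cap\Lambda$. Suppose that each $F_v$ with $v\in A$ is $(C,\beta)$--regular on a cube $J_0\subset I$ and satisfies $\|F_v\|_{J_0}\ge\sigma>0$. Then, for all $\eta>0$,
\[
|E_A(\eta)\cap J_0|\ll\big(N(K)\eta/\sigma\big)^\beta\log^{3k}(3+\sigma/\eta)\,|J_0| .
\]
The constant depends only on $d,k,C$ and $\beta$.
\end{proposition}

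The second proposition assumes no regularity. This allows us to use the global quantity $\omega$, which may decay faster than the sublevel sets on small cubes do.

\begin{proposition}\label{p2}
Let $\cF$ be a finite dimensional space of functions analytic near $I$. Let $m\ge2$, let $\gamma\in(0,1/(m-1))$ be rational, and put
\begin{equation}\label{s}
s:=\frac{2d}{2dm+1}<\frac1m .
\end{equation}
Suppose that the coordinates of $\phi\in\cF^{n+1}$ are linearly independent on $I$. Let $\Lambda$ be a lattice and $K_0$ a body in $\R^{n+1}$, let $A\subset(K_0\cap\Lambda)\setminus\{0\}$ and let $\eta>0$. For a body $K$, put
\[
h_K(x):=\max_{v\in K}|F_v(x)|,\qquad\Omega(K):=\int_I\min\Big\{1,\frac{N(K)\eta}{h_K(x)}\Big\}^\gamma dx .
\]
Then there is a finite family $\cK$ of bodies in $K_0$, each meeting $A$, such that
\[
\sum_{K\in\cK}N(K)^s\ll N(K_0)^s\qquad\text{and}\qquad|E_A(\eta)|\ll\log^{3n+3}(3+N(K_0))\sum_{K\in\cK}\Omega(K).
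\]
The constants depend only on $\cF,n,m$ and $\gamma$.
\end{proposition}

The two propositions are proved in \S\ref{sp1} and \S\ref{sp2}.

\section{A strengthening and proof of Theorems \ref{t1}--\ref{t3}}

Let $\bT=(T_1,\dots,T_n)$ with $T_i\in\{1,2,4,\dots\}$. Put $T:=\max_iT_i$ and $Q:=T_1\cdots T_n$, and define
\begin{align*}
\cQ(\bT)&:=\{q\in\Z^n\setminus\{0\}:T_i\le\max\{1,|q_i|\}<2T_i\ \text{for all }i\},\\
E(\bT,\kappa)&:=\{x\in I:\|q\cdot f(x)\|\le\kappa/Q\ \text{for some }q\in\cQ(\bT)\}.
\end{align*}
On each block $\cQ(\bT)$ we recover the bound for independent variables, up to an error that decays with the height.

\begin{theorem}\label{t4}
Let $f$ be a $C^{l+1}$ patch that is $l$--non--degenerate. In each of the following cases there is $c>0$ such that
\[
|E(\bT,\kappa)|\ll\kappa+T^{-c}\,\Theta(\kappa)\qquad\text{for all $\bT$ and all }0<\kappa\le1:
\]
\begin{itemize}
\item[(a)] $\Theta(t)=t^{1/l}$, where one may take $c=c_1:=1/(3l^2)$;
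\item[(b)] $f$ is analytic and $\Theta=\omega$;
\item[(c)] $f$ is $C^\infty$, $\omega(t)\ll t^\alpha$, and $\Theta(t)=t^{\alpha'}$ with $0<\alpha'<\alpha$.
\end{itemize}
\end{theorem}

\subsection{Deduction of Theorems \ref{t1}--\ref{t3} from Theorem \ref{t4}}

We may assume that $2^n\kappa\Sigma_\Psi\le1$. Put $\kappa_\bT:=\kappa Q\max_{\cQ(\bT)}\Psi$, and let $q$ attain this maximum. Consider the vectors $q'$ with the same signs as $q$ and with $T_i/2<\max\{1,|q_i'|\}\le T_i$ for all $i$. There are at least $2^{-n}Q$ of them. Each satisfies $\Psi(q')\ge\Psi(q)$, and each determines $\bT$. Hence $\sum_\bT\kappa_\bT\le2^n\kappa\Sigma_\Psi$.

If $f(x)\notin\cB_n(\Psi,\kappa)$, then $x$ lies in some $E(\bT,\kappa_\bT)$. The sets with $\kappa_\bT=0$ are null. Since $\sum_\bT T^{-c}$ converges, the measure of such $x$ is
\[
\ll\sum_\bT\kappa_\bT+\Theta(2^n\kappa\Sigma_\Psi)\sum_\bT T^{-c}\ll\Theta(\kappa\Sigma_\Psi).
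\]
Here we used $\Theta(2t)\le2\Theta(t)$, and $\Theta(t)\gg t$ for $t\le1$. Together with \S\ref{patch}, this proves the three theorems. \qed

\subsection{Proof of Theorem \ref{t4}(a) modulo Proposition \ref{p1}}\label{sa}

Take $\phi=(1,f)$ and, with $C_0$ a large constant, put
\begin{gather*}
\Lambda:=T^{-1}\Z^{n+1},\qquad K_0:=[-C_0,C_0]\times\prod_{i=1}^n[-2T_i/T,2T_i/T],\\
A:=\{(p,q)/T\in K_0:p\in\Z,\ q\in\cQ(\bT)\},\qquad\eta:=\kappa/(QT).
\end{gather*}
Then $E(\bT,\kappa)=E_A(\eta)$ and $N:=N(K_0)\asymp QT\le T^{n+1}$. For $v\in A$ we have $|v|\asymp1$. By \eqref{nd} and Lemma~\ref{sub}(a), $F_v$ is therefore $(C,1/l)$--regular on $I$. Call $v\in A$ a \emph{witness} for $x$ if $|F_v(x)|\le\eta$.

\medskip\noindent\emph{Big gradient.} The points having a witness with $|\nabla F_v(x)|\ge T^{-1/2}$ form a set of measure $\ll\kappa$. This is essentially \cite[Theorem 1.3]{BKM}, and we recall the argument.

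Fix $q\in\cQ(\bT)$ and let $G:=q\cdot f$, whose first and second derivatives are $O(T)$. For $\rho=2^jT^{1/2}\ll T$ with $j\ge0$, take a grid whose side is comparable to a small constant times $\rho/T$. A cube of this grid that meets $\{\rho\le|\nabla G|<2\rho\}$ lies in $\{\rho/2\le|\nabla G|\le3\rho\}$, and on it one partial derivative of $G$ has modulus $\asymp\rho$. Along the corresponding lines, $G$ runs through intervals of length $\asymp\rho^2/T\ge1$. So $\|G(x)\|\le\kappa/Q$ on a proportion $\ll\kappa/Q$ of the cube. Now sum over the cubes, over $\rho$ and over $q$.

\medskip\noindent\emph{Small gradient.} Assume without loss of generality that $T_1=T$. Divide $I$ into cubes $J$ of side $r\asymp T^{-1/l}$. If $x\in J$ has a witness $v$ with $|\nabla F_v(x)|<T^{-1/2}$, then $\|\nabla F_v\|_J\le C'r$ for a constant $C'$. By Lemma~\ref{sub}(a), also $\sigma\le\|F_v\|_J<2\sigma$ for some dyadic $\sigma$ with $T^{-1}\ll\sigma\ll1$. Thus $v$ lies in the body
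\[
K:=\{u\in K_0:\|\nabla F_u\|_J\le C'r,\ \|F_u\|_J\le2\sigma\}.
\]
Put $\theta_J:=\min\{1,r/\|\nabla f_1\|_J\}$. For a lattice point $(p,q)/T$ of $K$ there are $O(Q/T)$ choices of $q_2,\dots,q_n$, then $O(T\theta_J)$ choices of $q_1$, and then $O(T\sigma)$ choices of $p$. Hence $N(K)\eta/\sigma\ll\kappa\theta_J$. By Proposition~\ref{p1}, summed over $\sigma$, the points of $J$ in question have measure
\[
\ll(\kappa\theta_J)^{1/l}\log^{3n+4}(3T/\kappa)\,|J| .
\]
By non--degeneracy, on every cube of small fixed size some $\partial_if_1$ satisfies the hypothesis of Lemma~\ref{sub}(a) with $m=l-1$. Therefore
\[
\sum_J\theta_J^{1/l}|J|\le r^{1/(2l)}+|\{x\in I:|\nabla f_1(x)|\le r^{1/2}\}|\ll r^{1/(2l)}.
\]
Combining the two cases gives
\begin{equation}\label{withlog}
|E(\bT,\kappa)|\ll\kappa+T^{-1/(2l^2)}\kappa^{1/l}\log^{3n+4}(3T/\kappa).
\end{equation}
For any fixed $R$, this proves (a) in the range $\kappa\ge T^{-R}$.

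\medskip\noindent\emph{Very small $\kappa$.} Fix $\beta\in(1/l,1/(l-1))$. We claim that, for linearly independent $v,w\in A$ and all $t>0$,
\begin{equation}\label{pair}
|E_v(t)\cap E_w(t)|\ll(T^2t)^\beta .
\end{equation}
The parallelogram spanned by $v$ and $w$ has area at least $T^{-2}$. So every unit vector $u$ in their span satisfies $|F_u|\ll T^2t$ on the intersection. For each $x$, the jets $j^l_xF_u$ with $u$ in this span form a two--dimensional space, by \eqref{nd}. No such space lies in $\cP_l$. By compactness of the Grassmannian, some unit vector $u$ therefore has $\dist(j^l_xF_u,\cP_l)\gg1$. This persists on a cube of fixed size containing $x$, and Lemma~\ref{sub} gives \eqref{pair}.

Keep one shortest vector of $A$ on each line through the origin that meets $A$. The resulting set $A^*$ satisfies $E_{A^*}(t)=E_A(t)$ for all $t$. Let $R:=(2n+5)/(\beta-1/l)$, $\kappa_*:=T^{-R}$ and $\eta_*:=\kappa_*/(QT)$. Bonferroni's inequality, \eqref{withlog} and \eqref{pair} give
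\begin{equation}\label{bonf}
\sum_{v\in A^*}|E_v(\eta_*)|\ll|E_A(\eta_*)|+T^{2n+4}\kappa_*^\beta\ll T^{-c_1}\kappa_*^{1/l}.
\end{equation}
Now let $\kappa<\kappa_*$ and $v\in A^*$. The maximal dyadic cubes $J\subset I$ with $\|F_v\|_J\le\eta_*$ cover $E_v(\eta)$ and lie in $E_v(\eta_*)$. They satisfy $\|F_v\|_J\gg\eta_*$, by \eqref{dbl} and the bound $\|F_v\|_I\gg1$. Regularity on each of them yields
\[
|E_v(\eta)|\ll(\kappa/\kappa_*)^{1/l}|E_v(\eta_*)| .
\]
Summing over $v$ and using \eqref{bonf} completes the proof of (a). \qed

\subsection{Proof of Theorem \ref{t4}(b) and (c) modulo Propositions \ref{p1} and \ref{p2}}

From now on, \emph{definable} means definable with parameters in the o--minimal structure $\R_{\rm an,exp}$ \cite{DM}. We use the monotonicity theorem, $C^r$ cell decomposition and dimension theory \cite{vdD}, and the following three results.
\begin{itemize}
\item[(O1)] If $W(z,x)$ is bounded and globally subanalytic, then its integral with respect to $x$ over a fixed cube is a definable function of $z$ \cite{CLR,CM}.
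\item[(O2)] Let $(X_z)$ be a definable family of subsets of a fixed bounded set, and let $r\ge1$. Then each $X_z$ is the union of the images of $O(1)$ maps $(0,1)^{\dim X_z}\to X_z$ with $C^r$ norm $O(1)$. These maps depend definably on $z$, and the bounds do not depend on $z$ \cite[\S5]{PW}.
\item[(O3)] A Hausdorff limit of members of a definable family of uniformly bounded compact sets is definable \cite{LS}.
\end{itemize}

Keep the notation of \S\ref{sa}. For $v\in A$ the last $n$ coordinates form a vector of norm at least one, so
\begin{equation}\label{single}
|E_v(t)|\le\omega(t)\qquad(v\in A,\ t>0).
\end{equation}
If $T$ is bounded, then \eqref{single} proves (b) and (c). If $\kappa\ge T^{-c_1}$, then (a) gives $|E(\bT,\kappa)|\ll\kappa$. We therefore assume that $T$ is large and that $\kappa<T^{-c_1}$.

\medskip\noindent\emph{Proof of {\rm(b)}.} By (O1), $\omega$ is definable. Hence it is $C^1$ for small $t>0$, and $t\omega'(t)/\omega(t)$ has a limit $\alpha$ as $t\to0$. We have $t\ll\omega(t)\ll t^{1/l}$ for $t\le1$, the upper bound coming from Lemma~\ref{sub}(a). So $1/l\le\alpha\le1$. By integration, for every $\ve>0$,
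\begin{equation}\label{rv}
\lambda^{\alpha+\ve}\ll\omega(\lambda t)/\omega(t)\ll\lambda^{\alpha-\ve}\qquad(0<\lambda,t\le1).
\end{equation}

Suppose first that $\alpha<1$. Choose $m\ge2$ and a rational $\gamma$ such that
\begin{equation}\label{choice}
1/m\le\alpha<\gamma<1/(m-1).
\end{equation}
With $s$ as in \eqref{s}, choose $\ve>0$ such that $s+2\ve\le\alpha\le\gamma-2\ve$, and put $b:=c_1\ve/2$. Apply Proposition~\ref{p2}, with $\cF$ the span of $1,f_1,\dots,f_n$. Write $\lambda_K:=N(K)/N$, so that $\sum_K\lambda_K^s\ll1$ and $N(K)\eta\asymp\lambda_K\kappa$.

Each $K\in\cK$ meets $A$, so $|\{h_K\le t\}|\le\omega(t)$ by \eqref{single}. With \eqref{rv} and $\omega\le1$, this gives
\[
\Omega(K)\ll\sum_{j\ge0}2^{-j\gamma}\omega(2^j\lambda_K\kappa)\ll\omega(\lambda_K\kappa)\ll\lambda_K^{s+\ve}\omega(\kappa).
\]
The bodies with $\lambda_K\le T^{-b}$ thus contribute $\ll T^{-b\ve}\omega(\kappa)$ to $\sum_K\Omega(K)$.

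There are $O(T^b)$ other bodies. For such a body and any $x\in I$, counting first $q$ and then $p$ gives
\[
\lambda_KQT\ll N(K)\ll Q\,(1+Th_K(x)).
\]
Since $\lambda_KT>T^{1-b}$ is large, $h_K\gg\lambda_K$ on all of $I$. Hence
\[
\Omega(K)\ll\kappa^\gamma\ll\kappa^\ve\omega(\kappa)\le T^{-2b}\omega(\kappa).
\]
Altogether $|E_A(\eta)|\ll T^{-b\ve}\log^{3n+3}(3T)\,\omega(\kappa)$, as required.

Suppose next that $\alpha=1$. By the big gradient estimate of \S\ref{sa}, we need only consider witnesses with small gradient. Fix $q\in\cQ(\bT)$ and put $G:=q\cdot f/T$. The set $\{x\in I:|\nabla G(x)|\le T^{-1/2}\}$ belongs to a fixed definable family. By (O2) with $r=1$ and the chain rule, its image under $G$ is covered by $O(1)$ intervals of length $O(T^{-1/2})$. So only $O(T^{1/2})$ values of $p$ give such witnesses. By \eqref{single}, and \eqref{rv} with $\ve=1/(4n+4)$,
\[
|E_A(\eta)|\ll\kappa+QT^{1/2}\,\omega\big(\kappa/(QT)\big)\ll\kappa+T^{-1/4}\omega(\kappa).
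\]

\medskip\noindent\emph{Proof of {\rm(c)}.} Decreasing $\alpha$ slightly, we may assume that $\alpha<1$. Choose $m$ and $\gamma$ as in \eqref{choice}, and put $\ve:=(\alpha-\alpha')/(d+2)$. Divide $I$ into cubes $J$ of side $\asymp\kappa^\ve$. Since $\eta\ge\kappa^{1+(n+1)/c_1}$, on each $J$ the map $\phi$ is within $O(\eta)$ of a Taylor polynomial $\tilde\phi$ of some fixed degree $D\ge l$. The coordinates of $\tilde\phi$ are linearly independent, by \eqref{nd}. By \eqref{single},
\[
|\{x\in J:|v\cdot\tilde\phi(x)|\le t\}|\ll t^\alpha\qquad(v\in A,\ t\ge\eta).
\]
Rescale $J$ to $I$ and apply Proposition~\ref{p2} to $\tilde\phi$, with $\cF$ the polynomials of degree at most $D$ and with a constant multiple of $\eta$. The last bound gives $|J|\,\Omega(K)\ll(N(K)\eta)^\alpha$. Also $\sum_KN(K)^\alpha\ll N^\alpha$, because $s<\alpha$. Hence $|E_A(\eta)\cap J|\ll\kappa^\alpha\log^{3n+3}(3T)$. Summing over $J$ and using $\kappa<T^{-c_1}$, we find that
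\[
|E_A(\eta)|\ll\kappa^{\alpha-(d+1)\ve}\le T^{-c_1\ve}\kappa^{\alpha'}.
\]
This completes the proof of Theorem~\ref{t4} modulo the two propositions. \qed

\section{Proof of Proposition \ref{p1}}\label{sp1}

We need three standard facts from the geometry of numbers.

\begin{lemma}\label{gn}
Let $K$ be a body in $\R^k$, and normalise volume so that the lattice $\Lambda$ has covolume one. Then, with constants depending only on $k$:
\begin{itemize}
\item[(i)] $\vol K\ll N(K)$;
\item[(ii)] $N(K)\ll\vol K$ if $K\cap\Lambda$ spans $\R^k$;
\item[(iii)] if $\xi$ is a linear form, $w\in K$, $\xi(w)\ne0$ and $t>0$, then
\[
\vol\{u\in K:|\xi(u)|\le t\}\ll t\,\vol K/|\xi(w)| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is van der Corput's form of Minkowski's theorem. In (ii), the body $kK$ contains a parallelepiped spanned by independent lattice vectors, and hence a fundamental domain for $\Lambda$. The translates of this domain by $K\cap\Lambda$ are disjoint and lie in $(k+1)K$. In (iii), the translates of the set by $3jtw/|\xi(w)|$, for integers $0\le j\le|\xi(w)|/(3t)$, are disjoint and lie in $2K$.
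\end{proof}

We prove the proposition by induction on $k$. For $k=0$ the set $A$ is empty. If $K\cap\Lambda$ spans a proper subspace, we project $\phi$ onto that subspace and use the induction hypothesis there.

Split $A$ into the classes $2^{j-1}\sigma<\|F_v\|_{J_0}\le2^j\sigma$, $j\ge0$, and divide $\phi$ and $\eta$ by $2^j\sigma$. Since $\sum_j2^{-j\beta}(1+j)^{3k}$ converges, it suffices to prove that
\begin{equation}\label{goal}
|E_A(\eta)\cap J_0|\ll(N\eta)^\beta L^{3k}|J_0|,\qquad N:=N(K),\quad L:=\log(3+1/\eta),
\end{equation}
under the assumption that $1/2<\|F_v\|_{J_0}\le1$ for all $v\in A$.

For a cube $J\subset J_0$ and $t>0$, define the body
\[
K(J,t):=\{u\in K:\|F_u\|_J\le t\}.
\]
Call $(J,t)$ \emph{full} if $K(J,t)\cap\Lambda$ spans $\R^k$. We may replace $K$ by $K(J_0,1)$, and by induction we may assume that $(J_0,1)$ is full. We may also assume that $A\neq\emptyset$; fix $w\in A$. Apply Lemma~\ref{gn} with $\xi(u)=F_u(y)$, where $y$ maximises $|F_w|$ on $J$. This gives a constant $C_1\ge1$ such that
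\begin{equation}\label{full}
1\le N(K(J,t))\le C_1Nt/\|F_w\|_J\qquad\text{whenever $(J,t)$ is full.}
\end{equation}

The points of $J_0$ where $|F_w|\le3C_1N\eta$ have measure $\ll(N\eta)^\beta|J_0|$, and we discard them. Let $x$ be a remaining point of $E_A(\eta)\cap J_0$, and choose $v\in A$ with $|F_v(x)|\le\eta$. Let $J_0\supset J_1\supset\cdots$ be cubes containing $x$ in the successive dyadic subdivisions of $J_0$. Let $t_i\in2^{\Z}$ be defined by $t_i/2<\|F_v\|_{J_i}\le t_i$. By regularity and \eqref{dbl},
\[
t_0=1,\qquad t_i\le t_{i-1}\ll t_i,\qquad t_i\le2\eta+O(2^{-i}).
\]
So $t_i\le3\eta$ for some $i\ll L$. For that $i$, the pair $(J_i,t_i)$ is not full, by \eqref{full} and the choice of $x$.

Now let $i\ge1$ be the first index for which $(J,t):=(J_i,t_i)$ is not full. We call $(J,t)$ a \emph{stopping pair}. The pair $(J_i,t_{i-1})$ is full, because $K(J_i,t_{i-1})\supset K(J_{i-1},t_{i-1})$. Thus \eqref{full} gives
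\[
N(K(J,t))\le N(K(J_i,t_{i-1}))\ll Nt/\|F_w\|_J .
\]
We also have $\|F_w\|_J\ge|F_w(x)|\ge\eta$.

For a stopping pair, the induction hypothesis applies on $J$ to the body $K(J,t)$ and to those $v\in A\cap K(J,t)$ with $\|F_v\|_J>t/2$. Hence the points $x$ that lead to $(J,t)$ lie in a set of measure
\[
\ll\Big(\frac{N\eta}{\|F_w\|_J}\Big)^\beta L^{3k-3}|J|\le(N\eta)^\beta L^{3k-3}\int_J\max\{|F_w|,\eta\}^{-\beta}.
\]
There are $O(L)$ possible sizes of $J$ and $O(L)$ possible values of $t$, and cubes of the same size have disjoint interiors. Finally, the regularity of $F_w$ gives
\[
\int_{J_0}\max\{|F_w|,\eta\}^{-\beta}\ll L\,|J_0| .
\]
Summing over all stopping pairs proves \eqref{goal}. \qed

\section{Proof of Proposition \ref{p2}}\label{sp2}

Lemma~\ref{sub}(b) and Proposition~\ref{p1} handle the vectors whose jets stay away from $\cP_m$. We show that the other vectors lie in a few much smaller bodies, and then repeat the argument inside each of them.

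\subsection{A statement of Sard type}

For a $C^{m+1}$ map $\Phi:I\to\Sph^{k-1}$ and $\tau\ge0$, let
\[
Z_\tau(\Phi):=\{v\in\R^k:|v|\le1,\ \dist(j^m_x(v\cdot\Phi),\cP_m)\le\tau\ \text{for some }x\in I\}.
\]
Call a subset of $\R^k$ \emph{thin} if, for every $\theta>0$, it is covered by countably many bodies $B_j$ with $\sum_j(\vol B_j)^s<\theta$. A countable union of thin sets is thin.

\begin{lemma}\label{sard}
If $\Phi$ is definable, then $Z_0(\Phi)$ is thin.
\end{lemma}

\begin{proof}
The condition $j^m_xG\in\cP_m$ is preserved under pull--back by $C^{m+1}$ maps. In particular it makes sense on a manifold, and it passes to submanifolds through $x$. We prove the lemma for maps on any definable $C^{m+1}$ manifold $S$ of dimension $e\le d$, by induction on $e$. The statement for $I$ follows by considering its open faces. If $e=0$, then $Z_0(\Phi)$ lies in finitely many hyperplanes and is thin.

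By cell decomposition and induction, we may assume that $S$ is open in $\R^e$ and that $\Phi$ has constant rank. Suppose this rank is less than $e$. By the rank theorem, locally $\Phi=\Phi\circ\pi$, where $\pi$ is a submersion into a ball $S'\subset S$ in an affine subspace of smaller dimension. Pulling back by local sections of $\pi$, we see that the vectors arising from this neighbourhood lie in $Z_0(\Phi|_{S'})$. That set is thin by induction, and countably many neighbourhoods cover $S$.

We may therefore assume that $\Phi$ is an immersion. As $|\Phi|=1$, the vectors $\Phi,\partial_1\Phi,\dots,\partial_e\Phi$ are then linearly independent. Let $Y_x$ consist of one fixed unit linear form together with all unit linear forms $\xi$ such that $\xi^m=j^m_x(v\cdot\Phi)$ for some $v\in\R^k$. Then $Z_0(\Phi)$ is the union of the sets
\[
Z(x,\xi):=\{v:|v|\le1,\ j^m_x(v\cdot\Phi)\in\R\xi^m\}\qquad(x\in S,\ \xi\in Y_x).
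\]
Fix $e'$ with $0\le e'<e$, and let $Y:=\{(x,\xi):\dim Y_x=e',\ \xi\in Y_x\}$. This set is definable, of dimension at most $D:=e+e'\le2d-1$. For $y\in Y$, let $B(y,r)$ be the closed convex hull of the sets $Z(y')$ with $y'\in Y$ and $|y'-y|\le r$. We claim that
\begin{equation}\label{hull}
\vol B(y,r)\le C_y\,r^{mD+m-1}\qquad(0<r\le1).
\end{equation}

We may assume that $r$ is small in terms of $y=(x,\xi)$. Rotate the coordinates so that $\xi(u)=u_1$. Let $v\in Z(x',\xi')$ with $(x',\xi')$ within $r$ of $y$, and put $G:=v\cdot\Phi$. Then $j^m_{x'}G=a\xi'^m$ with $|a|\ll1$. By Taylor's theorem, each derivative of order $i\le m$ of $G(z)-a\,\xi'(z-x')^m$ is $O(r^{m+1-i})$ at $z=x$. Since $|\xi'-\xi|\le r$, we obtain
\begin{gather}
|G(x)|\ll r^m,\qquad|\partial_1G(x)|\ll r^{m-1},\qquad|\partial_iG(x)|\ll r^m\quad(2\le i\le e),\label{low}\\
|\partial^\mu G(x)|\ll r\qquad\text{for all multi--indices $\mu\ne(m,0,\dots,0)$ of order $m$.}\label{top}
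\end{gather}
The $e+1$ linear forms in $v$ that appear in \eqref{low} are independent. We show that, on their common kernel, the forms in \eqref{top} have rank at least $me'$. This needs proof only when $e'>0$.

The cone over $Y_x$ contains a $C^1$ manifold of dimension $e'+1$, so some linear projection of it to $\R^{e'+1}$ has non--empty interior. The $m$th powers of an open set of linear forms span all forms of degree $m$. Hence the pure powers that occur as jets at $x$ span a space of dimension at least $\binom{m+e'}{m}\ge me'+1$. The corresponding vectors $v$ lie in the common kernel, since $m\ge2$. Omitting the coefficient of $u_1^m$ lowers the rank by at most one.

So $B(y,r)$ lies in the unit ball and in $e+1+me'$ slabs with independent normals that depend only on $y$. The product of their widths is $\ll r^{m+(m-1)+m(e-1)+me'}$. This proves \eqref{hull}.

Finally, $Y$ is a countable union of sets on which $C_y$ is bounded, each lying in a compact part of a $C^1$ manifold of dimension at most $D$. Such a set is covered by $O(r^{-D})$ balls of radius $r$ centred in it. For the corresponding bodies,
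\[
\sum(\vol B(y,r))^s\ll r^{s(mD+m-1)-D},\qquad s(mD+m-1)-D=\frac{2d(m-1)-D}{2dm+1}>0 .
\]
Letting $r\to0$ completes the proof.
\end{proof}

\begin{corollary}\label{unif}
Let $\mathcal G$ be a definable family of continuous maps $I\to\Sph^{k-1}$ with uniformly bounded $C^{m+2}$ norms on the interior of $I$. For every $\theta>0$ there are $\tau>0$ and $M$ such that, for each $\Phi\in\mathcal G$, the set $Z_\tau(\Phi)$ is covered by at most $M$ bodies $B_j$ with $\sum_j(\vol B_j)^s<\theta$.
\end{corollary}

\begin{proof}
By the Arzel\`a--Ascoli theorem, the closure of $\mathcal G$ in $C^{m+1}(I)$ is compact. By (O3) applied to graphs, it consists of definable maps. For $\Phi_0$ in this closure, the set $Z_0(\Phi_0)$ is compact and thin. After enlarging the bodies of a cover slightly, we can therefore cover it by the interiors of finitely many bodies with $\sum_j(\vol B_j)^s<\theta$.

If $\Phi_i\to\Phi_0$, $\tau_i\to0$ and $v_i\in Z_{\tau_i}(\Phi_i)$, then every limit point of $(v_i)$ lies in $Z_0(\Phi_0)$. So the same bodies cover $Z_\tau(\Phi)$ for all small $\tau$ and all $\Phi$ in a neighbourhood of $\Phi_0$. Finitely many such neighbourhoods cover $\mathcal G$.
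\end{proof}

\subsection{One step of the construction}

We return to the setting of Proposition~\ref{p2}.

\begin{lemma}\label{step}
Let $K\subset K_0$ be a body that meets $A$ and lies in the span $V$ of $K\cap\Lambda$. For every $\theta>0$ there are $O_\theta(1)$ bodies $K_j\subset K$ such that
\[
\sum_j(\vol_VK_j)^s\le\theta\,(\vol_VK)^s
\]
and such that the set $A':=(A\cap K)\setminus\bigcup_jK_j$ satisfies
\[
|E_{A'}(\eta)|\ll_\theta\Omega(K)\log^{3n+3}(3+N(K)).
\]
\end{lemma}

\begin{proof}
Let $k:=\dim V$ and let $B$ be the unit ball of $\R^k$. By John's theorem there is a linear isomorphism $U:\R^k\to V$ with $k^{-1/2}B\subset U^{-1}K\subset B$. Write $F_{Uu}=u\cdot\varphi$, where $\varphi\in\cF^k$, and put $h:=|\varphi|$. Then $h\ge h_K$, and $h>0$ almost everywhere. With $t:=N(K)\eta$, define
\[
W:=\big(t/\max\{t,h\}\big)^\gamma,\qquad\Omega':=\int_IW\le\Omega(K),\qquad d\nu:=W\,dx/\Omega' .
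\]

We first change variables so that $\nu$ becomes Lebesgue measure. Let $W_i$ be the integral of $W$ over its last $d-i$ variables, and define the Knothe--Rosenblatt map $\zeta=(\zeta_1,\dots,\zeta_d)$ by
\[
\zeta_i(x):=\int_0^{x_i}W_i(x_1,\dots,x_{i-1},z)\,dz\Big/\int_0^1W_i(x_1,\dots,x_{i-1},z)\,dz .
\]
As $W$ is positive and continuous, $\zeta$ is a homeomorphism of $I$ that sends $\nu$ to Lebesgue measure. Since $\gamma$ is rational, $W$ is globally subanalytic in $(x,\varphi,t)$. So $\zeta$ is definable in $(x,\varphi,t)$, by (O1).

Apply (O2), with $r=m+2$, to the $d$--dimensional sets
\[
\{(\zeta(x),\varphi(x)/h(x)):x\in I,\ h(x)>0\},
\]
indexed by all $t>0$ and all $\varphi\in\cF^k$ that do not vanish identically on $I$. We obtain $O(1)$ maps $(\psi_a,\Phi_a)$. Put $\chi_a:=\zeta^{-1}\circ\psi_a$. The maps $\psi_a$ are uniformly Lipschitz, so for all Borel sets $X\subset I$,
\begin{equation}\label{charts}
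\Phi_a=(\varphi/h)\circ\chi_a\qquad\text{and}\qquad\nu(X)\ll\sum_a|\chi_a^{-1}(X)| .
\end{equation}

The maps $\Phi_a$ extend to $I$. They lie in a family as in Corollary~\ref{unif} that depends only on $\cF,k,m$ and $\gamma$. Hence, for some $\tau\gg_\theta1$, the sets $Z_\tau(\Phi_a)$ are covered by $O_\theta(1)$ bodies $B_j$ for which $\sum_j(\vol B_j)^s$ is at most a small constant times $\theta$. The bodies $K_j:=K\cap UB_j$ then satisfy the required bound on volumes.

Fix $\beta\in(\gamma,1/(m-1))$. If $Uu\in A'$, then $|u|\le1$ and $u$ lies in none of the sets $Z_\tau(\Phi_a)$. By Lemma~\ref{sub}, each $u\cdot\Phi_a$ is then $(C,\beta)$--regular on $I$ and has supremum norm $\gg1$. Apply Proposition~\ref{p1} to $\Phi_a$, the body $U^{-1}K$ and the lattice $U^{-1}(\Lambda\cap V)$. By \eqref{charts}, for every $\ve>0$,
\begin{equation}\label{nu}
\nu\{x:|F_v(x)|\le\ve h(x)\ \text{for some }v\in A'\}\ll_\theta(N(K)\ve)^\beta\log^{3k}(3+1/\ve).
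\end{equation}

The set $\{h\le t\}$ has Lebesgue measure at most $\Omega'$. On the set $\{2^it<h\le2^{i+1}t\}$, where $i\ge0$, we have $dx\le2^{(i+1)\gamma}\Omega'\,d\nu$, and $\eta\le\ve h$ with $\ve=2^{-i}/N(K)$. By \eqref{nu},
\[
|E_{A'}(\eta)|\ll_\theta\Omega'+\Omega'\sum_{i\ge0}2^{-i(\beta-\gamma)}\log^{3k}\big(3+2^iN(K)\big).
\]
Since $\beta>\gamma$, the lemma follows.
\end{proof}

\subsection{Completion of the proof}

The \emph{rank} of a body is the dimension of the span of its lattice points. We always replace a body by its intersection with this span, which does not change its lattice points.

We may assume that $A\ne\emptyset$. Apply Lemma~\ref{step} to $K_0$, discard the bodies $K_j$ that miss $A$, and repeat with each of the others. If $K_j$ has the same rank as its parent $K$, then Lemma~\ref{gn}(i) and (ii) give
\[
N(K_j)/N(K)\ll\vol_VK_j/\vol_VK .
\]
We fix $\theta$ so small that these children satisfy $\sum_jN(K_j)^s\le\frac12N(K)^s$. The remaining $O(1)$ children have smaller rank and satisfy $N(K_j)\le N(K)$. At each step either the rank drops or $N(\cdot)^s$ is at least halved, so the process terminates.

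Let $\cK$ be the family of all bodies to which the lemma was applied, counted with multiplicity. Let $S_k$ be the sum of $N(K)^s$ over those of rank $k$. Then
\[
S_k\le N(K_0)^s+\tfrac12S_k+O\Big(\sum_{k'>k}S_{k'}\Big),
\]
and downward induction on $k$ gives $\sum_{K\in\cK}N(K)^s\ll N(K_0)^s$. Every $v\in A$ belongs to the set $A'$ of some $K\in\cK$. Summing the bounds of Lemma~\ref{step} over $\cK$ therefore proves Proposition~\ref{p2}. This completes the proofs of Theorems \ref{t1}--\ref{t4}. \qed

\begin{thebibliography}{99}

\bibitem{ABLVZ} F. Adiceam, V. Beresnevich, J. Levesley, S. Velani and E. Zorin, \emph{Diophantine approximation and applications in interference alignment}, Adv. Math. 302 (2016), 231--279; arXiv:1506.03688.

\bibitem{Ber} V. Beresnevich, \emph{A Groshev type theorem for convergence on manifolds}, Acta Math. Hungar. 94 (2002), 99--130.

\bibitem{BV} V. Beresnevich and S. Velani, \emph{Number theory meets wireless communications: an introduction for dummies like us}, arXiv:2006.16358.

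\bibitem{BY} V. Beresnevich and L. Yang, \emph{Khintchine's theorem and Diophantine approximation on manifolds}, Acta Math. 231 (2023), 1--30.

\bibitem{BBZ} V. Bernik, N. Budarina and E. Zasimovich, \emph{Diophantine approximation with a constant right--hand side of inequalities on short intervals. 1} (Russian), Dokl. Nats. Akad. Nauk Belarusi 65 (2021), 526--532.

\bibitem{BKM} V. Bernik, D. Kleinbock and G. A. Margulis, \emph{Khintchine--type theorems on manifolds: the convergence case for standard and multiplicative versions}, Int. Math. Res. Not. 2001, no. 9, 453--486.

\bibitem{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.

\bibitem{BBG} N. Budarina, V. Bernik and F. G\"otze, \emph{Effective estimations of the measure of the sets of real numbers in which integer polynomials take small value} (Russian), Dal'nevost. Mat. Zh. 15 (2015), 21--37.

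\bibitem{CM} R. Cluckers and D. J. Miller, \emph{Stability under integration of sums of products of real globally subanalytic functions and their logarithms}, Duke Math. J. 156 (2011), 311--348.

\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. 44 (2000), 884--888.

\bibitem{Datta} S. Datta, \emph{Quantitative Khintchine in simultaneous approximation}, arXiv:2209.14196.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o--minimal structures}, Cambridge University Press, 1998.

\bibitem{DM} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994), 19--56.

\bibitem{GG} A. Ganguly and A. Ghosh, \emph{Quantitative Diophantine approximation on affine subspaces}, arXiv:1610.02157.

\bibitem{GK} M. Gravgaard and S. Kristensen, \emph{Quantitative Khintchine on the parabola with non--monotonic approximation functions}, arXiv:2608.04878.

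\bibitem{KM} D. Kleinbock and G. A. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998), 339--360.

\bibitem{LS} J.-M. Lion and P. Speissegger, \emph{A geometric proof of the definability of Hausdorff limits}, Selecta Math. 10 (2004), 377--390.

\bibitem{Ob} D. M. Oberlin, \emph{Affine dimension: measuring the vestiges of curvature}, Michigan Math. J. 51 (2003), 13--26.

\bibitem{PW} J. Pila and A. J. Wilkie, \emph{The rational points of a definable set}, Duke Math. J. 133 (2006), 591--616.

\bibitem{Spr} V. G. Sprind\v zuk, \emph{Mahler's problem in metric number theory}, American Mathematical Society, 1969.

\end{thebibliography}

\end{document}
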